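\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\thr}{\varsigma}
\newcommand{\sloc}{\mathrm{sloc}}
\newcommand{\hS}{\mathrm{S}}
\newcommand{\hT}{\mathrm{T}}
\newcommand{\srdet}{\operatorname{det}^{1/2}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Spectral multipliers on $2$-step groups]{Spectral multipliers on
$2$-step groups: a short proof of the dimensional bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a homogeneous sub-Laplacian on a $2$-step stratified group whose
topological and homogeneous dimensions are $d$ and $Q$. Martini and M\"uller
proved that the optimal order of smoothness in the associated
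Mihlin--H\"ormander theorem lies in $[d/2,Q/2)$. We give a short proof, in which
both bounds come from the heat kernel at time $1+it$. The lower bound is
obtained by duality. The upper bound follows from a commutator identity, and
takes the explicit form $Q/2-1/(16h)$, where $h$ is the maximal rank of the
skew-symmetric forms defined by the Lie bracket.
\end{abstract}

\maketitle

\section{Introduction}

If $\opL$ is the Laplacian on $\R^d$, then the Mihlin--H\"ormander theorem says
that any number of derivatives of $F$ above $d/2$ is enough to make $F(\opL)$
bounded on $L^p$ for $1<p<\infty$ and of weak type $(1,1)$. Derivatives are
counted by the norms
\[
\|F\|_{L^q_{s,\sloc}}=\sup_{t\geq0}\|\eta\,F(t\cdot)\|_{L^q_s},
\]
where $L^q_s$ is the Sobolev space on $\R$ and
$0\neq\eta\in C_c^\infty((0,\infty))$ is fixed. For a general nonnegative
self-adjoint operator $\opL$, three thresholds are distinguished in \cite{MM16}.
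The numbers $\thr_-(\opL)$, $\thr(\opL)$, $\thr_+(\opL)$ are the infima of the
$s\geq0$ for which, respectively, the estimates
\begin{align}
\|F(\opL)\|_{L^p\to L^p}&\leq C_p\|F\|_{L^\infty_{s,\sloc}}
  &&\text{for every }p\in(1,\infty),\label{eq:lp}\\
\|F(\opL)\|_{L^1\to L^{1,\infty}}&\leq C\|F\|_{L^2_{s,\sloc}},\label{eq:weak}\\
\sup_{t>0}\|F(t\opL)\|_{L^1\to L^1}&\leq C\|F\|_{L^2_s}
  &&\text{if }\operatorname{supp}F\subseteq[-1,1],\label{eq:l1}
\end{align}
hold for all bounded Borel functions $F:\R\to\C$.

For a homogeneous sub-Laplacian on a stratified group of homogeneous dimension
$Q$, Christ \cite{Ch} and Mauceri and Meda \cite{MaMe} proved that
$\thr(\opL)\leq Q/2$. On the Heisenberg groups the true value is half the
topological dimension, as was found by M\"uller and Stein \cite{MS} and, as
regards sufficiency, by Hebisch \cite{He}. Our subject is the following result
\cite[Theorem 3]{MM16}, which covers every group of step $2$.

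\begin{thm}[Martini and M\"uller]\label{thm:main}
On a $2$-step stratified group with topological dimension $d$ and homogeneous
dimension $Q$, every homogeneous sub-Laplacian $\opL$ satisfies
\[
d/2\leq\thr_-(\opL)\leq\thr(\opL)\leq\thr_+(\opL)<Q/2.
\]
\end{thm}

The two inequalities in the middle are general facts about stratified groups,
which we quote, as is done in \cite{MM16}. If \eqref{eq:l1} holds for some $s$,
then \eqref{eq:weak} holds for all larger $s$, by Calder\'on--Zygmund theory
\cite[Theorem 4.6]{Ma}. If \eqref{eq:weak} holds for some $s$, then
\eqref{eq:lp} holds for all larger $s$, by Marcinkiewicz interpolation and
duality. We shall prove the first and the last inequality.

The first inequality has since been extended to arbitrary step by Martini,
M\"uller and Nicolussi Golo \cite{MMN}, who use Fourier integral operators and
the regularity of the sub-Riemannian exponential map. A recent preprint of Yang
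\cite{Ya} shows that in step $2$ the three thresholds coincide and can exceed
$d/2$. Neither work is used here. For the last inequality we know of no proof
other than the original one (we have not seen the recent preprint \cite{MZ}).

That proof expands convolution kernels in Laguerre functions. It then
differentiates the expansion in the central frequency, which requires the
derivative estimates of \cite{MM14} and bounds for eigenvalues and
eigenprojections as algebraic functions. In Section \ref{s:upper} we replace all
of this by a differential operator $D$ whose commutator with $\opL$ is
left-invariant. We find $D$ by differentiating the Cayley--Hamilton identity,
and Duhamel's formula then bounds one moment of the heat kernel in one central
variable. This is enough to gain a power over $Q/2$. From \cite{MM16} we keep
the idea of a central weight, and that of treating frequencies near the zeros of
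a polynomial through the integrability of its small negative powers.

For the lower bound, proved in Section \ref{s:lower}, we use Mehler's formula
and the phase function of \cite{MM16}. However we need no asymptotic expansion,
no critical points and no auxiliary convolution. We pair the heat kernel with a
function that cancels both its phase and its amplitude, and estimate that
function from above. This is the classical way to show that $e^{it\Phi}$ has
large norm in the Wiener algebra (see \cite{Ka}).

The Hessian of the phase is dealt with in Section \ref{s:concave}. In
\cite{MM16} this step goes through Hankel determinants of Bernoulli numbers. Li
\cite{Li} observed that the phase is concave, because $-\zeta\cot\zeta$ is
operator convex, and gave a new proof of its nondegeneracy. Section
\ref{s:concave} combines Li's observation with the eigenvalue count of
\cite[Lemma 10]{MM16}, and we claim no novelty for it.

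Three standard facts about the heat kernel are taken from the literature: it is
a Schwartz function, it is given by Mehler's formula \eqref{eq:mehler}, and it
satisfies the Gaussian bound \eqref{eq:gauss}.

\section{The duality argument}\label{s:lower}

Write $\opL=-\sum_{j=1}^{d_1}X_j^2$, where the left-invariant vector fields
$X_j$ form a basis of the first layer. In exponential coordinates adapted to
this basis, the group is $G=\R^{d_1}\times\R^{d_2}$, with Lebesgue measure and
the product
\[
(x,u)(x',u')=(x+x',u+u'+[x,x']/2).
\]
Thus $d=d_1+d_2$ and $Q=d_1+2d_2\geq4$. For $\mu\in\R^{d_2}$, the identity
$\langle J_\mu x,x'\rangle=\langle\mu,[x,x']\rangle$ defines a real
skew-symmetric matrix $J_\mu$. The brackets span $\R^{d_2}$, so $J_\mu=0$ only
for $\mu=0$. Matrices are given the operator norm. For functions on $G$, a hat
denotes the Fourier transform in the central variable alone:
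\[
\hat K(x,\mu)=\int K(x,u)\,e^{-i\langle\mu,u\rangle}\,du.
\]

For $\Re z>0$, let $k_z$ be the heat kernel, so that $e^{-z\opL}f=f*k_z$. By
Hulanicki's theorem \cite{Hu}, the map taking $F$ to the convolution kernel of
$F(\opL)$ is continuous from $\Sch(\R)$ to $\Sch(G)$. Hence $z\mapsto k_z$ is
holomorphic with values in $\Sch(G)$. Put $\hS(\zeta)=\zeta/\sin\zeta$ and
$\hT(\zeta)=\zeta\cot\zeta$. Mehler's formula \cite[Corollary (5.5)]{Cy},
continued analytically in $z$, states that
\begin{equation}\label{eq:mehler}
\hat k_z(x,\mu)=(4\pi z)^{-d_1/2}\,\srdet\hS(zJ_\mu)\,
\exp\Bigl(-\frac1{4z}\langle\hT(zJ_\mu)x,x\rangle\Bigr).
\end{equation}
We use it only for $\|zJ_\mu\|<\pi$, where $\srdet\hS(zJ_\mu)$ is smooth and
does not vanish.

On the imaginary axis, the exponent in \eqref{eq:mehler} gives rise to the real
phase
\[
\Phi(y,\mu)=\langle\hT(iJ_\mu)y,y\rangle .
\]

\begin{prp}\label{prp:concave}
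The Hessian $\nabla_\mu^2\Phi$ is negative definite at some point $(y_0,\mu_0)$
with $\|J_{\mu_0}\|<1$.
\end{prp}

We prove this in Section \ref{s:concave}, and first derive the lower bound from
it.

\begin{thm}\label{thm:lower}
If $1\leq p\leq2$ and $1/p+1/p'=1$, then
\[
\|k_{1+it}\|_p\gtrsim t^{d(1/p-1/2)-d_2/p'}\qquad\text{for all }t\geq1.
\]
\end{thm}

\begin{proof}
Choose closed balls $U$ and $V$, centred at $y_0$ and $\mu_0$, such that
$\nabla^2_\mu\Phi$ is negative definite on $U\times V$ and $\|J_\mu\|<1$ on $V$.
For $(\tau,y,\mu)\in[0,1]\times U\times V$, set
\begin{align*}
\psi(\tau,y,\mu)&=(i+\tau)^{-1}\langle\hT((i+\tau)J_\mu)y,y\rangle,\\
a(\tau,y,\mu)&=\srdet\hS((i+\tau)J_\mu)\,
\exp\Bigl(-\frac{\psi(\tau,y,\mu)-\psi(0,y,\mu)}{\tau}\Bigr).
\end{align*}
The function $a$ is smooth and nowhere zero on this compact set, $\tau=0$
included. Since $1+it=t(i+1/t)$ and $\psi(0,\cdot,\cdot)=-i\Phi$, formula
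\eqref{eq:mehler} becomes
\[
\hat k_{1+it}(2ty,\mu/t)
=(4\pi(1+it))^{-d_1/2}\,e^{it\Phi(y,\mu)}\,a(1/t,y,\mu).
\]

Fix $\chi\in C_c^\infty(\R^{d_2})$ supported in the interior of $V$, with
integral $1$. Given $t\geq1$ and $y\in U$, define
\[
b(\mu)=\frac{\chi(\mu)}{a(1/t,y,\mu)},\qquad
w(v)=\int e^{-it\Phi(y,\mu)-i\langle\mu,v\rangle}\,b(\mu)\,d\mu .
\]
By Fubini's theorem,
\begin{equation}\label{eq:pairing}
\int k_{1+it}(2ty,u)\,w(u/t)\,du=(4\pi(1+it))^{-d_1/2}.
\end{equation}

The function $b$ and each of its derivatives are bounded uniformly in $t$ and
$y$. In particular $\|w\|_2\lesssim1$ by Plancherel's theorem. Moreover
\[
|w(v)|^2\leq\int\biggl|\int e^{-it(\Phi(y,\mu+\nu)-\Phi(y,\mu))}\,
b(\mu+\nu)\,\overline{b(\mu)}\,d\mu\biggr|\,d\nu .
\]
For $\mu,\mu+\nu\in V$, the $\mu$-derivatives of
$(\Phi(y,\mu+\nu)-\Phi(y,\mu))/|\nu|$ are uniformly bounded. Its $\mu$-gradient
is bounded away from zero, because the Hessian of $\Phi$ is uniformly negative
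definite on the convex set $V$. Integration by parts in $\mu$ therefore gives
\[
|w(v)|^2\lesssim\int(1+t|\nu|)^{-d_2-1}\,d\nu\lesssim t^{-d_2}.
\]
The $L^2$ and $L^\infty$ bounds together yield
$\|w\|_{p'}\lesssim t^{-d_2(1/p-1/2)}$. By \eqref{eq:pairing} and H\"older's
inequality,
\[
\|k_{1+it}(x,\cdot)\|_p\gtrsim t^{-d_1/2+d_2(1/p-1/2)-d_2/p'}
\qquad\text{for all }x\in2tU.
\]
It remains to take the $L^p$ norm over $2tU$, whose measure is a constant times
$t^{d_1}$.
\end{proof}

\begin{cor}
The threshold $\thr_-(\opL)$ is at least $d/2$.
\end{cor}

\begin{proof}
For $t\geq1$, the multiplier $m_t(\lambda)=e^{-(1/2+it)|\lambda|}$ satisfies
$\|m_t\|_{L^\infty_{s,\sloc}}\lesssim t^s$ and $m_t(\opL)k_{1/2}=k_{1+it}$. So
\eqref{eq:lp} and Theorem \ref{thm:lower} force $s\geq d(1/p-1/2)-d_2/p'$ for
all $p\in(1,2]$. Now let $p\to1$.
\end{proof}

\section{Concavity of the phase function}\label{s:concave}

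Here we prove Proposition \ref{prp:concave}. Choose $\mu_0$ so that the
Hermitian matrix $A=iJ_{\mu_0}$ has as many distinct eigenvalues as possible,
and rescale it so that $\|A\|<1$. Choose $y_0\in\R^{d_1}$ whose component
$y_\lambda$ in each eigenspace $\ker(A-\lambda)\subseteq\C^{d_1}$ is nonzero.
This excludes only finitely many proper subspaces of $\R^{d_1}$.

Let $\nu\in\R^{d_2}$ and $E=iJ_\nu$. For integers $n\neq0$, the matrices
$R_n=(I-A/(n\pi))^{-1}$ are positive definite. Substitute $A+sE$ in the partial
fraction expansion
\[
\hT(\zeta)=1+\sum_{n\geq1}
\Bigl(2-\frac1{1-\zeta/(n\pi)}-\frac1{1+\zeta/(n\pi)}\Bigr).
\]
The resulting series converges uniformly for small complex $s$, so it can be
differentiated term by term, and
\[
\frac{d^2}{ds^2}\Big|_{s=0}\Phi(y_0,\mu_0+s\nu)
=-\sum_{n\neq0}\frac{2}{(n\pi)^2}\,\langle R_nER_ny_0,ER_ny_0\rangle\leq0 .
\]

Suppose that equality holds. Then $ER_ny_0=0$ for all $n\neq0$, that is, the
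rational function $\sum_\lambda(\zeta-\lambda)^{-1}Ey_\lambda$ vanishes at all
the points $\zeta=n\pi$, $n\neq0$. It is then identically zero, and so are its
residues $Ey_\lambda$. Hence $(A+sE)y_\lambda=\lambda y_\lambda$ for all
$s\in\R$, and every eigenvalue of $A$ is an eigenvalue of
$A+sE=iJ_{\mu_0+s\nu}$. By the choice of $\mu_0$ there are no others. Therefore
$\|A+sE\|=\|A\|$ for all $s\in\R$, which implies $E=0$ and $\nu=0$. \qed

\section{Improvement by a commutator identity}\label{s:upper}

Set $|g|=\max\{|x|,|u|^{1/2}\}$ for $g=(x,u)\in G$; this is comparable to the
control distance from the identity. The Gaussian bound for complex time (see
\cite[\S4]{CS}) gives constants $C,c>0$ such that
\begin{equation}\label{eq:gauss}
|k_{1+it}(g)|\leq C\exp\bigl(-c|g|^2/(1+t^2)\bigr)
\qquad\text{for all }t\in\R,\ g\in G.
\end{equation}
So a superposition of the kernels $k_{1+it}$ with $|t|\leq R$ lives essentially
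on a ball of volume $R^Q$, which accounts for the exponent $Q/2$. To improve on
it, we show that most of the $L^2$ mass lies in a thin slab of that ball.

Write $J=J_\mu$, and let a prime denote $\partial/\partial\mu_1$. Let $h$ be the
maximal rank of $J_\mu$ over $\mu\in\R^{d_2}$. It is an even number between $2$
and $d_1$.

\begin{lem}\label{lem:algebra}
There are a nonzero polynomial $H(\mu)\geq0$, homogeneous of degree $h$, and a
real matrix $B(\mu)$ with polynomial entries, such that
\begin{equation}\label{eq:algebra}
HJ'=JB+B^{\top}J .
\end{equation}
\end{lem}

\begin{proof}
We have $\det(\lambda-J)=\lambda^{d_1-h}q(\lambda)$, where
$q(\lambda)=\prod_{j=1}^{h/2}(\lambda^2+\beta_j^2)$ for some real numbers
$\beta_j$ depending on $\mu$. The coefficients of $q$ are polynomials in $\mu$,
and $H=q(0)$ has the stated properties. Since $J$ is diagonalizable over $\C$,
it satisfies $Jq(J)=0$. Since $q$ is even, this can be written as
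\[
HJ=JNJ,
\]
where $N$ is an odd polynomial in $J$ with coefficients polynomial in $\mu$. In
particular $N$ is skew-symmetric. Differentiation gives
\[
HJ'=JNJ'+J'NJ+JN'J-H'J,
\]
which is \eqref{eq:algebra} with $B=NJ'+\frac12N'J-\frac12H'I$.
\end{proof}

The next estimate is the source of the gain. The derivative in $\mu_1$
corresponds to the weight $u_1$, which has size $r^2$ on a ball of radius $r$,
but it costs only one power of $r$.

\begin{prp}\label{prp:moment}
For all $t\in\R$ and $r\geq\max\{1,|t|\}$,
\[
\|H\,\partial_{\mu_1}\hat k_{1+it}\|_{L^2(|x|\leq r)}
+\|H'\,\hat k_{1+it}\|_2\lesssim r .
\]
\end{prp}

\begin{proof}
If $P$ is a left-invariant differential operator, then
$Pk_{1+it}=k_{1/2+it}*Pk_{1/2}$. Young's inequality and the unitarity of
$e^{-it\opL}$ give
\begin{equation}\label{eq:invariant}
\sup_{t\in\R}\|Pk_{1+it}\|_2\leq\|k_{1/2}\|_2\,\|Pk_{1/2}\|_1<\infty .
\end{equation}
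The same holds for right-invariant $P$, with the factors of the convolution
reversed.

We now write operators in the variables $(x,\mu)$. Multiplication by a
polynomial in $\mu$ is a bi-invariant differential operator, so
\eqref{eq:invariant} takes care of $H'\hat k_{1+it}$. The column of the fields
$X_j$ and that of their right-invariant counterparts $Y_j$ are
\[
X=\nabla_x+\tfrac i2Jx,\qquad Y=\nabla_x-\tfrac i2Jx .
\]
Define
\[
D=H\partial_{\mu_1}-\sum_{j,l}B_{lj}\,x_j\,\partial_{x_l}.
\]
Taking commutators componentwise and using \eqref{eq:algebra}, we find
\[
[D,X]=B^{\top}\nabla_x+\tfrac i2(HJ'-JB)x=B^{\top}X .
\]
Consequently $[D,\opL]=-\sum_{j,l}B_{lj}(X_lX_j+X_jX_l)$ is a left-invariant
differential operator. The Schwartz function $Dk_{1+it}$ solves
\[
(\partial_t+i\opL)Dk_{1+it}=-i[D,\opL]k_{1+it},
\]
and by \eqref{eq:invariant} the right-hand side is bounded in $L^2$, uniformly
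in $t$. Duhamel's formula then gives $\|Dk_{1+it}\|_2\lesssim1+|t|$. Finally,
\[
H\partial_{\mu_1}=D+\tfrac12\sum_{j,l}x_j\,(B_{lj}X_l+B_{lj}Y_l).
\]
Here \eqref{eq:invariant} applies to each $B_{lj}X_l$ and each $B_{lj}Y_l$,
while $|x_j|\leq r$ on the region of integration.
\end{proof}

Proposition \ref{prp:moment} says little where $H$ is small. The following lemma
shows that those frequencies carry little mass. Its proof is the usual
homogeneity argument for the Plancherel measure of $\opL$ (cf.\ \cite{Ch}); a
related estimate is \cite[Lemma 2.2]{Ya}.

\begin{lem}\label{lem:plancherel}
Let $0\leq\alpha<1/(2h)$. For all bounded Borel functions $f:\R\to\C$, the
function $K=f(\opL)k_1$ satisfies
$\|H^{-\alpha}\hat K\|_2\lesssim\|f\|_{L^2(\R)}$.
\end{lem}

\begin{proof}
In suitable linear coordinates $\nu$ on $\R^{d_2}$, the polynomial $H$ is monic
of degree $h$ in $\nu_1$. Fix the other coordinates, and let
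$\zeta_1,\dots,\zeta_h$ be its roots. Then
$H^{-2\alpha}\leq\sum_j|\nu_1-\Re\zeta_j|^{-2\alpha h}$. As $2\alpha h<1$, the
integrals of $H^{-2\alpha}$ over unit cubes are uniformly bounded. Since
$\hat k_1$ is a Schwartz function, $\hat v=H^{-\alpha}\hat k_1$ defines an
element $v$ of $L^2(G)$.

Let $\sigma$ be the spectral measure of $\opL$ associated with $v$. The operator
$f(\opL)$ commutes with translations in $u$, hence with Fourier multipliers in
$u$. So $H^{-\alpha}\hat K$ is the transform of $f(\opL)v$, and its squared
$L^2$ norm is a constant times $\int|f|^2\,d\sigma$. The scaling
$\hat k_t(x,\mu)=t^{-d_1/2}\hat k_1(t^{-1/2}x,t\mu)$ shows in particular that
\[
\int_{[0,\infty)}e^{-2t\lambda}\,d\sigma(\lambda)
=C\,\|H^{-\alpha}\hat k_{1+t}\|_2^2=(1+t)^{-\kappa}\,\|v\|_2^2
\qquad(t\geq0),
\]
where $\kappa=Q/2-2\alpha h>1$. By uniqueness of the Laplace transform,
$d\sigma$ is a constant times $\lambda^{\kappa-1}e^{-2\lambda}\,d\lambda$, and
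this density is bounded.
\end{proof}

\begin{prp}\label{prp:band}
Let $s>Q/2-1/(16h)$. If $R\geq1$ and the Fourier transform of $f\in L^2(\R)$ is
supported in $[-R,R]$, then
\[
\|f(\opL)k_1\|_1\leq C_s\,R^s\,\|f\|_2 .
\]
\end{prp}

\begin{proof}
Choose $\alpha\in(0,1/(2h))$ and $\epsilon>0$ with
$(1+\epsilon)(Q/2-\alpha/8)\leq s$, and put $r=R^{1+\epsilon}$. Assume that
$\|f\|_2=1$. By Fourier inversion and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:superposition}
K:=f(\opL)k_1=\int_{-R}^R\phi(t)\,k_{1+it}\,dt,
\qquad\text{with }\|\phi\|_1\lesssim R^{1/2}.
\end{equation}
It suffices to show that the integral of $|K|$ over each of the following three
regions is $O(r^{Q/2-\alpha/8})$.

The first region is $\{|g|>r\}$. By \eqref{eq:gauss} and
\eqref{eq:superposition}, it contributes at most a constant times
$R^{Q+1/2}\exp(-cR^{2\epsilon}/4)$, which is bounded.

The second is the slab $\{|g|\leq r,\ |u_1|\leq r^{7/4}\}$, of measure
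$O(r^{Q-1/4})$. The unweighted case of Lemma \ref{lem:plancherel} gives
$\|K\|_2\lesssim1$, so the slab contributes $O(r^{Q/2-1/8})$.

The third is $\Omega=\{|g|\leq r,\ |u_1|>r^{7/4}\}$. It has measure $O(r^Q)$, so
we only need $\|K\|_{L^2(\Omega)}\lesssim r^{-\alpha/8}$. Let $\delta=r^{-1/8}$
and split $K=K_0+K_1$, where
\[
\hat K_0=\frac{\delta}{H+\delta}\,\hat K,\qquad
\hat K_1=\frac{H}{H+\delta}\,\hat K .
\]
Since $\delta/(H+\delta)\leq(\delta/H)^\alpha$, Lemma \ref{lem:plancherel} gives
$\|K_0\|_2\lesssim\delta^\alpha=r^{-\alpha/8}$. For the other piece,
\[
|\partial_{\mu_1}\hat K_1|
\leq\delta^{-1}\bigl(|H\partial_{\mu_1}\hat K|+|H'\hat K|\bigr).
\]
Plancherel's theorem in $u$, Proposition \ref{prp:moment} and
\eqref{eq:superposition} therefore yield
\[
\|K_1\|_{L^2(\Omega)}\leq r^{-7/4}\,\|u_1K_1\|_{L^2(|x|\leq r)}
\lesssim r^{-7/4}\,\delta^{-1}R^{1/2}\,r\leq r^{-1/8}.\qedhere
\]
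\end{proof}

The next statement completes the proof of Theorem \ref{thm:main}.

\begin{cor}
We have $\thr_+(\opL)\leq Q/2-1/(16h)\leq Q/2-1/(16d_1)$.
\end{cor}

\begin{proof}
Let $s>s_0>Q/2-1/(16h)$, and let $F\in L^2_s$ be a bounded Borel function
supported in $[-1,1]$. Put $f(\lambda)=e^\lambda F(\lambda)$. Then
$\|f\|_{L^2_s}\lesssim\|F\|_{L^2_s}$, and the convolution kernel of $F(\opL)$ is
$f(\opL)k_1$. Write $f=\sum_{j\geq0}f_j$ by restricting the Fourier transform of
$f$ to $\{|t|\leq1\}$ for $j=0$, and to $\{2^{j-1}<|t|\leq2^j\}$ for $j\geq1$.
By Lemma \ref{lem:plancherel}, the series $\sum_jf_j(\opL)k_1$ converges to
$f(\opL)k_1$ in $L^2(G)$. Proposition \ref{prp:band} now gives
\[
\|F(\opL)\|_{L^1\to L^1}\leq\|f(\opL)k_1\|_1
\lesssim\sum_{j\geq0}2^{js_0}\|f_j\|_2
\lesssim\sum_{j\geq0}2^{j(s_0-s)}\|F\|_{L^2_s}\lesssim\|F\|_{L^2_s}.
\]
Each $F(t\opL)$ is conjugate to $F(\opL)$ by a dilation of $G$, and so has the
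same norm on $L^1(G)$. This proves \eqref{eq:l1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} M. Christ, \emph{$L^p$ bounds for spectral multipliers on nilpotent
groups}, Trans. Amer. Math. Soc. \textbf{328} (1991), 73--81.

\bibitem{CS} T. Coulhon and A. Sikora, \emph{Gaussian heat kernel upper bounds
via the Phragm\'en--Lindel\"of theorem}, Proc. Lond. Math. Soc. \textbf{96}
(2008), 507--544.

\bibitem{Cy} J. Cygan, \emph{Heat kernels for class $2$ nilpotent groups},
Studia Math. \textbf{64} (1979), 227--238.

\bibitem{He} W. Hebisch, \emph{Multiplier theorem on generalized Heisenberg
groups}, Colloq. Math. \textbf{65} (1993), 231--239.

\bibitem{Hu} A. Hulanicki, \emph{A functional calculus for Rockland operators on
nilpotent Lie groups}, Studia Math. \textbf{78} (1984), 253--266.

\bibitem{Ka} J.-P. Kahane, \emph{S\'eries de Fourier absolument convergentes},
Springer, Berlin, 1970.

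\bibitem{Li} H.-Q. Li, \emph{The Carnot--Carath\'eodory distance on $2$-step
groups}, arXiv:2112.07822.

\bibitem{MZ} S.-C. Mao and Y. Zhang, \emph{Spectral multipliers and the wave
equation on step-two Carnot groups}, preprint (2026), hexagon:2612.03800.

\bibitem{Ma} A. Martini, \emph{Analysis of joint spectral multipliers on Lie
groups of polynomial growth}, Ann. Inst. Fourier (Grenoble) \textbf{62} (2012),
1215--1263.

\bibitem{MM14} A. Martini and D. M\"uller, \emph{Spectral multiplier theorems of
Euclidean type on new classes of two-step stratified groups}, Proc. Lond. Math.
Soc. \textbf{109} (2014), 1229--1263.

\bibitem{MM16} A. Martini and D. M\"uller, \emph{Spectral multipliers on
$2$-step groups: topological versus homogeneous dimension}, Geom. Funct. Anal.
\textbf{26} (2016), 680--702.

\bibitem{MMN} A. Martini, D. M\"uller and S. Nicolussi Golo, \emph{Spectral
multipliers and wave equation for sub-Laplacians: lower regularity bounds of
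Euclidean type}, J. Eur. Math. Soc. \textbf{25} (2023), 785--843.

\bibitem{MaMe} G. Mauceri and S. Meda, \emph{Vector-valued multipliers on
stratified groups}, Rev. Mat. Iberoamericana \textbf{6} (1990), 141--154.

\bibitem{MS} D. M\"uller and E. M. Stein, \emph{On spectral multipliers for
Heisenberg and related groups}, J. Math. Pures Appl. \textbf{73} (1994),
413--440.

\bibitem{Ya} Z. Yang, \emph{Sharp spectral multiplier thresholds on two-step
stratified Lie groups}, arXiv:2612.37612.

\end{thebibliography}

\end{document}
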